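# Robust Dynamic Staffing with Arbitrary Releasing Fees: Logarithmically Many Switches Suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform hires workers from shrinking pools, and may release them for a fee, while an adversary reveals ever narrower intervals for the final demand. Feng, Manshadi, Niazadeh and Neyshabouri (2025) gave a minimax optimal algorithm for this problem. It runs in polynomial time when hires are final, or when all pools share one fee that changes a bounded number of times. We remove these restrictions at the price of an arbitrarily small additive error.

For every fee schedule shared by the pools, an adversary that switches from high to low predictions only $k$ times comes within $2^{-\Omega(k)}$ of the normalized minimax cost, and this rate is tight. This yields an online algorithm with normalized error $\varepsilon$ whose running time is a fixed polynomial times $(1/\varepsilon)^{O(\log(1/\varepsilon))}$. For pool-dependent fees the factor is $2^{O(1/\varepsilon)}$. Both exponents are optimal for estimating the minimax cost, under ETH and Gap-ETH respectively, and exact optimality is NP-hard.

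## 1. Introduction

Committing resources before demand is known is the subject of the newsvendor model (Arrow, Harris and Marschak 1951). A platform that staffs a delivery station faces a sequential version of it. Forecasts sharpen as the operating day nears, workers become scarcer, and cancelling a shift costs more on shorter notice.

**Staffing with adversarial predictions.** Feng, Manshadi, Niazadeh and Neyshabouri (2025), henceforth FMNN, model the forecasts as adversarial intervals of known lengths. When hires are final, their Theorem 1 gives a polynomial-time minimax optimal algorithm. It works because the adversary needs to switch only once, from predicting high demand to predicting low demand.

Their Theorem 4 adds wages, a budget and costly releases. It assumes that the releasing fee is the same for all pools and constant on each of $L$ time intervals, and it takes time $\mathrm{poly}(n,T^L)$ for $n$ pools and $T$ days. If the fee changes daily, their linear program (LP) has $2^T$ configurations. Fees that differ across pools are not covered. This leaves a natural question.

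> *How efficiently can the minimax cost be attained when nothing is assumed about the releasing fees?*

**Our main contributions.** Errors are measured in units of $\Lambda$, the minimax cost with no predictions and unconstrained hiring.

> **(Informal) Main Result.** For any fee schedule shared by the pools, $\Theta(\log(1/\varepsilon))$ switches are sufficient, and in general necessary, to determine the minimax cost within $\varepsilon\Lambda$. Resolving the corresponding LP achieves that cost online, up to $\varepsilon\Lambda$.

The table gives running times up to a fixed polynomial in the input size. The lower bounds concern computing the minimax cost to the stated error.

| Fees | Error | Running time | Excluded running time |
|---|---|---|---|
| Shared, $L$ values | $0$ | $T^{O(L)}$ (FMNN) | $T^{o(L)}$, under ETH |
| Shared, arbitrary | $\varepsilon\Lambda$ | $(1/\varepsilon)^{O(\log(1/\varepsilon))}$ | $(1/\varepsilon)^{o(\log(1/\varepsilon))}$, under ETH |
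| Pool-dependent | $\varepsilon\Lambda$ | $2^{O(1/\varepsilon)}$ | $2^{o(1/\varepsilon)}$, under Gap-ETH |

One would most like an exact polynomial-time algorithm for all fees. We show that none exists unless P = NP. For a shared fee with boundedly many values, our algorithm is exact and polynomial, so it recovers the two guarantees of FMNN.

### 1.1. Summary of our Techniques

**A normal form for the adversary.** The dual of the scenario LP is a flow on a binary tree. We rearrange it so that the releasing constraint is tight after every low prediction. The adversary can then return to high predictions only with probability at most the relative increase of the fee.

**Few switches.** Only fees within a range of ratio $1/\varepsilon^2$ matter. The number of returns therefore has an exponential tail beyond $O(\log(1/\varepsilon))$, whatever the number of days or pools.

**Hedging gadgets.** For the lower bounds, large moves of the forecast force the platform to hedge, which turns worst cases into averages. Between these moves the adversary writes an assignment into the remaining supplies, and later days test it.

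Further related work is discussed in Appendix A.

## 2. Preliminaries

**Setting & notations.** We use the fluid model of FMNN. Pool $i\in[n]$ has size $s_i$ and availability rates $\rho_{it}\in[0,1]$, nonincreasing in $t\in[T]$. On day $t$ the platform hires $x_{it}\ge0$ workers at wage $p_{it}\ge0$ and releases $y_{it}\ge0$ workers at fee $q_{it}\in[0,\infty]$. Feasibility means that, for all $i$ and $t$,
$$\sum_\tau \frac{x_{i\tau}}{\rho_{i\tau}}\le s_i,\qquad \sum_{i',\tau}(p_{i'\tau}x_{i'\tau}+q_{i'\tau}y_{i'\tau})\le B,\qquad \sum_{\tau\le t}(x_{i\tau}-y_{i\tau})\ge0. \tag{1}$$

The demand $d\in[L_0,R_0]\subseteq\mathbb R_+$ is revealed on day $T+1$. A final headcount $z$ costs $\max\{c(d-z),\,C(z-d)\}$, where $c,C>0$. Fees are *shared* if $q_{it}=q_t$ for all $i$. The base model of FMNN has $p\equiv0$ and $q\equiv\infty$.

**Predictions and cost guarantee.** Before deciding on day $t$, the platform sees an interval of length at most $\Delta_t$ that lies within distance $\chi_t$ of $d$. The bounds $\Delta_t,\chi_t$ are known. As in the theorems of FMNN, there is no probabilistic miscoverage.

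The *cost guarantee* of an online algorithm is its worst-case expected cost. The minimax cost $\Gamma^*$ is the best guarantee of any feasible, possibly randomized, algorithm. Put
$$w_0=R_0-L_0,\qquad w_t=\min\{w_{t-1},\Delta_t+2\chi_t\},\qquad w_{T+1}=0,\qquad \Lambda=\frac{cC}{c+C}\,w_0 .$$

**Stages and scenarios.** The demands still possible on day $t$ form an interval of length at most $w_t$. By padding, an algorithm can maintain nested intervals $[L_0,R_0]=I_0\supseteq I_1\supseteq\cdots$ of lengths exactly $w_t$ that contain these demands. Conversely, the adversary can present any such sequence by centering its prediction at the midpoint of $I_t$.

Let $t_1<\dots<t_m$ be the days on which $w_t$ drops, and let $\delta_j$ be the drop on day $t_j$. *Stage* $j$ starts on day $t_j$, and stage $0$ consists of the days before $t_1$. At the start of stage $j$, the left endpoint of the interval rises by an amount in $[0,\delta_j]$.

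In a *scenario* $\xi\in\{0,1\}^m$ the rise is $\delta_j\xi_j$, so the demand is $d(\xi)=L_0+\sum_j\delta_j\xi_j$. A *switch* is an index $j$ with $\xi_{j-1}=1$ and $\xi_j=0$.

Everything in Section 3 also applies to *residual instances*. These start in mid-horizon with the remaining supplies and budget and with $z_0\ge0$ workers already hired.

## 3. Near-Optimal Staffing for Arbitrary Fees

### 3.1. The $k$-Switch Linear Program

For a set $S$ of scenarios, attach hiring and releasing variables for the days of stage $j$ to every length-$j$ prefix of a scenario in $S$. Minimize $\Gamma\ge0$ subject to the following, for each $\xi\in S$: the decisions along $\xi$ satisfy (1), and
$$c\,(d(\xi)-z(\xi))\le\Gamma,\qquad C\,(z(\xi)-d(\xi))\le\Gamma .$$
Call the optimal value $\Gamma(S)$. Write $\Gamma_k$ when $S$ consists of the scenarios with at most $k$ switches. There are at most $(m+1)^{2k+1}$ of these.

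**Lemma 1.** *For all fees, $\Gamma(S)\le\Gamma^*$, with equality for $S=\{0,1\}^m$.*

*Proof.* By Jensen's inequality, the expected decisions of any online algorithm form a feasible solution, with $\Gamma$ equal to its guarantee.

Conversely, take a solution for all scenarios. If the left endpoint rises by $\theta_j\delta_j$ in stage $j$, play the expected decisions under independent bits with means $\theta_j$. This rule is online. The constraints are linear and $d=\mathbb E\,d(\xi)$, so the rule is feasible and costs at most $\Gamma$. ∎

### 3.2. Dual Flows and Their Normal Form

Fees are shared in Sections 3.2 and 3.3. Let $Q_j$ be the smallest fee on any day from the start of stage $j$ onward, with $Q_j=\infty$ if stage $j$ starts on day $T+1$. Then $Q_j$ is nondecreasing.

The value $\Gamma(S)$ is unchanged if we charge $Q_j$ for releases in stage $j$ and drop the last constraint in (1). Indeed, a release can be postponed to the cheapest remaining day. If the resulting headcount $Z$ can be negative, keep the headcount $Z^+$ instead. This needs no additional hires or releases, and it is no farther from any $d\ge0$.

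Now take the dual. A *flow* $f$ assigns to each leaf $\xi$ of the binary tree a vector $(\nu,\mu,\lambda)\in\mathbb R\times\mathbb R_+\times\mathbb R_+^n$. The coordinates are the multipliers of the imbalance, budget and supply constraints. An inner node carries the sum of the leaves below it.

The flow is *feasible* if every node of depth $j$ satisfies
$$\nu\le p_{it}\,\mu+\lambda_i/\rho_{it}\quad(i\in[n],\ t\text{ in stage }j),\qquad -\nu\le Q_j\,\mu. \tag{2}$$
Constraints with $\rho_{it}=0$ or $Q_j=\infty$ are omitted. At each depth, (2) defines a convex cone.

Let $\mathsf P=\sum_\xi\nu(\xi)^+$ and $\mathsf N=\sum_\xi\nu(\xi)^-$ be the positive and negative masses, and let $\emptyset$ denote the root. Put
$$\mathrm{gain}(f)=\sum_{j}\delta_j\sum_{|v|=j,\ v_j=1}\nu(v).$$
By LP duality, $\Gamma(S)$ is the maximum of
$$(L_0-z_0)\,\nu(\emptyset)-B\mu(\emptyset)-\sum_i s_i\lambda_i(\emptyset)+\mathrm{gain}(f)$$
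over feasible flows supported on $S$ with $\mathsf P/c+\mathsf N/C\le1$.

Call a modification of a flow *safe* if it preserves feasibility and the root vector and does not increase $\mathsf N$. Since $\mathsf P-\mathsf N=\nu(\emptyset)$, a safe modification preserves the last dual constraint and changes only the gain.

A *relabeling* moves each leaf $\xi$ to a leaf $\varphi(\xi)$ whose $j$-th bit depends only on $\xi_1,\dots,\xi_j$. It merges nodes of equal depth, so it is safe.

**Lemma 2 (Normal form).** *Let $f$ be feasible with $\mu(\emptyset)>0$ and $\mathsf N>0$. For $\eta\in(0,1)$ put $\bar Q_j=\min\{Q_j,\ \mathsf N/(\eta\mu(\emptyset))\}$. There is a safe modification that loses gain at most $\eta\max\{\mathsf P,\mathsf N\}w_0$, after which every node $v$ of depth $j\ge1$ satisfies*
$$\nu(v)\ge0\ \text{ if }v_j=1,\qquad \nu(v)=-\bar Q_j\,\mu(v)\ \text{ if }v_j=0 .$$

*Proof.* **Step 1: capping the fees.** Let $r(\xi)=\nu(\xi)^-/\mathsf N$, and replace $f(\xi)$ by $(1-\eta)f(\xi)+\eta\,r(\xi)f(\emptyset)$. The vector $f(\emptyset)$ is the sum of all vectors of depth $j$, so it satisfies (2) at every depth. The new flow is therefore feasible, and it has the same root vector.

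Since $\nu(\emptyset)\ge-\mathsf N$, every new leaf satisfies $-\nu(\xi)\le\mathsf N r(\xi)$ and $\mu(\xi)\ge\eta\mu(\emptyset)r(\xi)$. So the negative mass does not grow, and (2) holds with $\bar Q_j$ in place of $Q_j$.

The gain of $f$ is at most $\mathsf Pw_0$, and the gain of $r(\cdot)f(\emptyset)$ is at least $-(\mathsf N-\mathsf P)^+w_0$. This gives the stated loss.

**Step 2: making the constraints tight.** We keep the capped fees and treat the depths $j=m,\dots,1$ in turn. The normal form at greater depths survives nonnegative linear combinations of subflows.

Consider siblings $u$ and $v$ of depth $j$ ending in $1$ and $0$, respectively. If $\nu(u)<0$, move the whole subflow of $u$ to the corresponding positions below $v$. If then $\nu(v)>0$, move the whole subflow of $v$ below $u$. Neither move lowers the gain, and afterwards $\nu(u)\ge0\ge\nu(v)$.

If $j=m$, transfer $\mu$ from $v$ to $u$ until $v$ is tight.

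If $j<m$, the children of $v$ satisfy $\nu(v1)\ge0$ and $\nu(v0)=-\bar Q_{j+1}\mu(v0)$. Since $\nu(v)\le0$, there is $a\in[0,1]$ with $\nu(v1)+a\,\nu(v0)=0$. Consider the piece formed by the subflow of $v1$ and $a$ times the subflow of $v0$. Move a fraction of this piece to the corresponding positions below $u$.

This changes neither $\nu(u)$, nor $\nu(v)$, nor the gain. Before the move, $\nu(v)+\bar Q_j\mu(v)\ge0$. If the entire piece is moved, a multiple of $f(v0)$ remains at $v$, and then $\nu(v)+\bar Q_j\mu(v)\le0$ because $\bar Q_j\le\bar Q_{j+1}$. Hence some fraction makes $v$ tight.

The node $v$ stays feasible because $\nu(v)\le0$. The node $u$ stays feasible because it receives a vector with $\nu=0$. Leaves are only split proportionally and merged, so the negative mass does not grow. ∎

### 3.3. Few Switches Suffice

The normal form first gives a dual proof of FMNN's observation that one switch per fee value is enough.

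**Lemma 3.** *Let $S^\circ$ consist of the scenarios of the form $1\cdots10\cdots0$ on each group of stages with equal $Q_j$. Then $\Gamma(S^\circ)=\Gamma^*$.*

*Proof.* Take an optimal flow. An arbitrarily small perturbation makes $\mu(\emptyset)>0$. If $\mathsf N=0$, relabeling all bits as $1$ loses nothing. Otherwise apply Lemma 2.

Let $v$ end in $0$, and consider its descendants at a later depth $j$ of the same group. Each satisfies $\nu+\bar Q_j\mu\ge0$, and these quantities sum to zero. Hence each has $\nu\le0$. So we can relabel as $0$ every bit that follows a $0$ in its group, without loss. Let $\eta\to0$. ∎

**Lemma 4.** *Let $f$ be feasible with $\nu(\emptyset)<0<\mu(\emptyset)$, and let $k\ge1$. There is a safe modification, supported on scenarios with at most $k$ switches, that loses gain at most $2\cdot2^{-k/4}\,\mathsf Nw_0$.*

*Proof.* Apply Lemma 2 with $\eta=2^{-k/4}$. This loses at most $\eta\mathsf Nw_0$, since $\mathsf P<\mathsf N$. Below, $\mathsf N$ keeps its original value.

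Let $j_1\ge1$ be the first depth with $\bar Q_{j_1}\ge\eta\mathsf N/\mu(\emptyset)$, or $j_1=m+1$ if there is none. A *turn* is an index $j>j_1$ with $\xi_{j-1}=0$ and $\xi_j=1$. Let $Z_j$ count the turns up to depth $j$.

Draw $\xi$ with probability $\mu(\xi)/\mu(\emptyset)$. If $v$ has depth $j\in[j_1,m)$ and ends in $0$, then
$$-\bar Q_j\mu(v)=\nu(v)\ge\nu(v0)=-\bar Q_{j+1}\mu(v0).$$
So, given the past, a turn occurs at $j+1$ with probability at most $1-\bar Q_j/\bar Q_{j+1}$. It follows that
$$\mathbb E\big[2^{Z_{j+1}-Z_j}\mid\xi_1,\dots,\xi_j\big]\le2-\frac{\bar Q_j}{\bar Q_{j+1}}\le\frac{\bar Q_{j+1}}{\bar Q_j}.$$
Therefore $\mathbb E\,2^{Z_m}\le\bar Q_m/\bar Q_{j_1}\le\eta^{-2}$, and $\Pr[Z_m\ge k]\le2^{-k}\eta^{-2}=\eta^2$.

Relabel as follows: write $1$ before depth $j_1$, copy $\xi$ from there until its $k$-th turn, and write $1$ afterwards. The result has at most $k$ runs of zeros, and hence at most $k$ switches.

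Only nodes ending in $0$ change their bit, and such a node $v$ of depth $j$ loses $\delta_j\bar Q_j\mu(v)$. For $j<j_1$ the total loss at depth $j$ is at most $\delta_j\bar Q_j\mu(\emptyset)\le\delta_j\eta\mathsf N$. For $j\ge j_1$ it is at most $\delta_j\bar Q_j\mu(\emptyset)\eta^2\le\delta_j\eta\mathsf N$. Summing over $j$ completes the proof. ∎

**Theorem 1.** *For arbitrary shared fees and every $k\ge2$,*
$$0\le\Gamma^*-\Gamma_k\le3\cdot2^{-k/4}\,\Lambda .$$
*If the fees take at most $L$ values, then $\Gamma_k=\Gamma^*$ for all $k\ge L$.*

*Proof.* Take an optimal flow. An arbitrarily small perturbation makes $\mu>0$ at every leaf. Call a node *stopping* if it is the first on its path to have $\nu<0$ while its parent has $\nu\ge0$.

Apply Lemma 4, with $k-1$ switches, to the subflow of each stopping node. Then, on every path, relabel the bits down to and including the stopping node, or all bits if the path has none. The new bit is $1$ where $\nu\ge0$ and $0$ elsewhere. This relabeling does not lower the gain and contributes at most one switch.

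The stopping nodes lie below the topmost nodes with $\nu\ge0$. In the subtree of each such topmost node, the negative mass is at most the positive mass. So the negative masses of the modified subflows sum to at most $\min\{\mathsf P,\mathsf N\}\le cC/(c+C)$. The total loss is at most $2\cdot2^{-(k-1)/4}\Lambda\le3\cdot2^{-k/4}\Lambda$.

For the last claim, note that there are at most $L$ groups in Lemma 3, apart from a possible single stage on day $T+1$. In a scenario of $S^\circ$, at most one switch ends in each group. A switch can end in the extra stage only if none ends in the group before it. ∎

### 3.4. LP Resolving and Near-Optimality

**Algorithm 1 ($k$-switch resolving).** At the start of each stage, solve the $k$-switch LP of the residual instance. Implement its decisions for that stage.

**Lemma 5.** *For shared fees and $k\ge3$, Algorithm 1 has cost guarantee at most $\Gamma^*+4m2^{-k/4}\Lambda$. It is minimax optimal if the fees are shared, take at most $L$ values, and $k\ge L+1$. For any fees, it is minimax optimal if $k\ge m$.*

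*Proof.* Let $\Gamma^{(j)}$ be the minimax cost of the residual instance at the start of stage $j$. Then $\Gamma^{(0)}=\Gamma^*$, and the realized cost is $\Gamma^{(m)}$. Let $b$ bound the error of the $(k-1)$-switch LP on all residual instances. By Theorem 1 and Lemma 1, we may take $b=4\cdot2^{-k/4}\Lambda$ in the first case and $b=0$ in the other two.

Fix either value of the next bit. Prefixing it to a scenario with at most $k-1$ switches gives at most $k$ switches. So the current LP solution shows that the next $(k-1)$-switch LP has value at most $\Gamma^{(j)}$. Hence $\Gamma^{(j+1)}\le\Gamma^{(j)}+b$ after either extreme rise of the left endpoint.

By Lemma 1, $\Gamma^{(j+1)}$ is the value of an LP in which that endpoint enters only the right-hand side. It is therefore convex in the endpoint, and the bound holds for every rise. Sum over $j$. ∎

**Theorem 2.** *For every $\varepsilon\in(0,1/2]$ there is a deterministic, feasible online algorithm with cost guarantee at most $\Gamma^*+\varepsilon\Lambda$. It also computes $\Gamma^*$ within $\varepsilon\Lambda$. Its running time is a fixed polynomial in the input size times*

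1. *$(1/\varepsilon)^{O(\log(1/\varepsilon))}$, for arbitrary shared fees;*
2. *$2^{O(1/\varepsilon)}$, for arbitrary pool-dependent fees.*

The budget and supply constraints hold exactly. Only the imbalance cost is approximated.

*Proof.* Let $M=\lceil2/\varepsilon\rceil$, and round each $w_t$ up to a multiple of $w_0/M$. The rounded instance has $m\le M$, and its algorithms are valid for the original instance.

We claim that its minimax cost lies in $[\Gamma^*,\Gamma^*+\Lambda/M]$. The lower bound is immediate. For the upper bound, put $a=\Lambda/(CM)$ and $b=\Lambda/(cM)$, so that $a+b=w_0/M$.

In the rounded instance, maintain nested intervals of lengths $w_t+a+b$ that contain the possible demands, starting from $[L_0-a,R_0+b]$. Trim $a$ from the left and $b$ from the right of each, and give the results to an optimal algorithm for the widths $w_t$. The true demand is at most $a$ below, or at most $b$ above, a demand consistent with this input. The cost thus rises by at most $\max\{Ca,cb\}=\Lambda/M$.

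Now run Algorithm 1 on the rounded instance. For shared fees take $k=\lceil4\log_2(8M/\varepsilon)\rceil$, so that each LP has at most $(M+1)^{2k+1}$ scenarios. Otherwise take $k=M$, which gives at most $2^M$ scenarios. Lemma 5 gives the guarantee, and the value of the first LP gives the estimate.

Earlier decisions enter later LPs only through right-hand sides. Bit lengths therefore grow additively over the stages. ∎

## 4. Matching Lower Bounds

The exponential rate in Theorem 1 is optimal, unconditionally.

**Proposition 1.** *For every $k\ge1$ there is a single-pool instance with $\Gamma^*-\Gamma_k\ge81^{-(k+1)}\Lambda>0$.*

For running times we reduce from three problems.

- **3-coloring.** The Exponential Time Hypothesis (ETH) excludes time $2^{o(N)}$ on $N$-vertex graphs (Impagliazzo, Paturi and Zane 2001).
- **Gap Max-Cut.** There are constants $D_0$ and $g>0$ for which the following is NP-hard. Given a graph $(V,\mathcal E)$ with degrees in $[1,D_0]$ and a number $c_0\le|\mathcal E|$, decide whether the maximum cut is at most $c_0$ or at least $c_0+g|\mathcal E|$. This follows from the PCP theorem (Arora et al. 1998) and the linear-size reductions of Papadimitriou and Yannakakis (1991). By the same reductions, Gap-ETH (Dinur 2016; Manurangsi and Raghavendra 2017) excludes time $2^{o(|V|)}$.
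- **$k$-SUM.** Choose one integer from each of $k$ lists so that the sum equals a target. For lists of $N$ integers with $O(k\log N)$ bits, ETH excludes time $N^{o(k)}$ (Pătraşcu and Williams 2010).

**Theorem 3.** *The following hold even with $c=C=1$ and perfectly consistent predictions.*

**(a)** *For shared fees, 3-coloring on $r^2$ vertices reduces in time $2^{O(r)}$ to computing $\Gamma^*$ within $\varepsilon\Lambda$, with $\varepsilon=2^{-O(r)}$. It also reduces to computing the first decision of any deterministic algorithm with guarantee $\Gamma^*+\varepsilon\Lambda$. Under ETH, neither task can be done in time $\mathrm{poly}\cdot(1/\varepsilon)^{o(\log(1/\varepsilon))}$. For $\varepsilon=0$, both are NP-hard.*

**(b)** *For pool-dependent fees, Gap Max-Cut reduces in polynomial time to computing $\Gamma^*$ within $\varepsilon\Lambda$, with $\varepsilon=\Theta(1/|V|)$. Under Gap-ETH, this task cannot be done in time $\mathrm{poly}\cdot2^{o(1/\varepsilon)}$.*

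**(c)** *$k$-SUM reduces in polynomial time to three exact computations of $\Gamma^*$, with $T=O(kN)$ and a shared nondecreasing fee taking $k+1$ values. Under ETH, $\Gamma^*$ cannot be computed in time $\mathrm{poly}\cdot T^{o(L)}$.*

The proofs are in Appendix B.

## 5. Conclusion & Future Directions

We have determined the complexity of approximating the minimax cost with arbitrary releasing fees, up to constants in the exponents and under ETH and Gap-ETH. The errors are additive, and the model is fluid.

**Future research.** Part (b) of Theorem 3 concerns the minimax value. It leaves open whether near-optimal decisions can be made faster without knowing that value. Our reductions use many pools, so the exact problem with a bounded number of pools is also open. We have not treated integral hiring under random availability, which FMNN raise.

## Appendix A. Further Related Work

*Staffing with predictions.* The model, the restriction to switching adversaries and the idea of resolving are due to FMNN. Chen, Chen and Zhou (2025) study robust ordering with refined predictions through minimax Markov decision processes. With $K$ ordering-cost phases, they obtain an exact $T^{O(K)}$ algorithm and a $T^{O(1/\varepsilon)}$ approximation scheme. Their objectives are profit-based regret and competitive ratio, so their results are not directly comparable with ours.

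*Robust control.* The reduction to extreme scenarios in Lemma 1 is standard (Scokaert and Mayne 1998). Bertsimas, Iancu and Parrilo (2010) prove that affine policies are optimal for a class of one-dimensional problems. They also show that constraints coupling different periods can destroy this property. The supply and budget constraints in (1) are of that kind.

*Hedging.* The recursion in Appendix B adapts binomial replication (Cox, Ross and Rubinstein 1979). Reading $\nu/\mu$ as a martingale price confined by buying and selling costs follows Jouini and Kallal (1995).

## Appendix B. Missing Proofs

### B.1. Block Instances

Set $c=C=1$ and $\chi_t=0$. The adversary controls a *level*, which on certain days makes one of two announced moves. The larger move is bit $1$. The demand is the final level, and each prediction is the range of final levels still reachable. The initial level is large enough to keep all demands and headcounts below positive. The *surplus* $e$ is the headcount minus the level.

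A *reserve* pool has availability $1$. It is large enough for the policies we construct, and our lower bounds treat it as unlimited. On day 1 the level does not move and the reserve is free, so the initial surplus can be chosen at no cost.

The remaining days form blocks $j=1,\dots,J$. In block $j$ the reserve wage is $P_j$ and the shared fee is $q_j$. Both sequences are nondecreasing with values in $[1,H]$, and day 1 has fee $q_1$. A block consists of zero or more *minor days* followed by a *closing day*.

- On a minor day, the level either rises by a given step or stays. A step may be zero only in a block with a single minor day.
- On the closing day, the level rises by $K_j/P_j$ or falls by $K_j/q_j$.

Every other pool has size $1$. It is *open* on at most one minor day per block, at a wage in $[0,P_j]$, and its availability rate changes only on open days. On all other days its wage is $2H$, so the reserve dominates it. The *size* $m_j$ of block $j$ is the sum of its minor steps and of the rates of the pools it opens. Put $m_{J+1}=0$.

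Let $\pi_j^+=P_j$, $\pi_j^-=-q_j$ and $\pi_0^\pm=0$, and define
$$\alpha_j^\pm=\frac{\pi_{j-1}^\pm+q_j}{P_j+q_j}\in[0,1].$$

Given remaining supplies $s$, a *plan* $u$ for block $j$ uses $u_i\in[0,s_i]$ of each open pool. It thereby hires $\rho_iu_i$ workers, where $\rho_i$ is the current rate. Let $u^a$ be its part on the first $a$ of the block's $N$ minor days. Let $X_a$ be the hires minus the steps on those days, and let $Y_a$ be the wages paid on them.

Starting from $v_J^\pm=0$, define
$$U=-P_jX_N+Y_N+v_j^+(s-u),\qquad V_a=q_jX_a+Y_a+v_j^-(s-u^a),$$
$$v_{j-1}^\pm(s)=\min_u\Big\{\alpha_j^\pm U+(1-\alpha_j^\pm)\max_{0\le a\le N}V_a\Big\}. \tag{3}$$
This recursion does not amplify uniform errors. Moreover, for $s'\le s$ and the rates $\rho_i$ at the end of block $j$,
$$0\le v_j^\pm(s')-v_j^\pm(s)\le H\sum_i\rho_i(s_i-s_i'). \tag{4}$$
The first inequality holds by induction, since a plan for $s'$ is a plan for $s$. For the second, replace a plan $u$ by $\min\{u,s'\}$. Each missing hire raises the direct cost in $U$ by at most $H$ and does not raise the direct cost in any $V_a$. The remaining shortfall is covered by induction.

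If the only minor day has step zero, then $V_1\ge V_0$, and (3) becomes
$$v_{j-1}^\pm(s)=\min_u\big\{Y_1-\pi_{j-1}^\pm X_1+\alpha_j^\pm v_j^+(s-u)+(1-\alpha_j^\pm)v_j^-(s-u)\big\}. \tag{5}$$

Fix $\gamma\in[0,1]$. Let $W_j(e,s)$ be the least budget that guarantees imbalance at most $\gamma$ from the end of block $j$, where block $0$ is day 1. Define $\omega_J^\pm=|\pi_J^\pm|$ and $\omega_{j-1}^\pm=\alpha_j^\pm\omega_j^++(1-\alpha_j^\pm)\omega_j^-$. All these numbers lie in $[1,H]$. Write $K_{>j}=\sum_{i>j}K_i$.

**Lemma 6.** *We have*
$$W_{j-1}(e,s)\ge K_{>j-1}+\min_u\max\Big\{U-P_je-\gamma\omega_j^+,\ \max_aV_a+q_je-\gamma\omega_j^-\Big\}, \tag{6}$$
$$\min_e\{\pi_j^\pm e+W_j(e,s)\}\ge K_{>j}+v_j^\pm(s)-\gamma\omega_j^\pm. \tag{7}$$
*If $K_i\ge6H^2(m_i+m_{i+1}+1)$ for all $i>j$, then (7) is an equality, with a minimizer $|e|=O(1+H\sum_{i>j}m_i)$.*

*Proof.* By Lemma 3, we may assume that the bits in each block have the form $1\cdots10\cdots0$. Reserve hires and releases can wait until the closing day. We use backward induction. For $j=J$, (7) is an equality with a minimizer $|e|\le1$.

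Suppose the closing move of block $j$ has sign $\pm$. Let the surplus be $e'$ before the move and $e''$ at the end of that day. The net number of hires is $K_j/\pi_j^\pm+e''-e'$. It costs at least
$$K_j+\pi_j^\pm(e''-e'),$$
with equality if $|e''-e'|\le K_j/H$. By (7), the spending from the closing day onward is at least $K_{>j-1}-\pi_j^\pm e'+v_j^\pm(s')-\gamma\omega_j^\pm$, where $s'$ is the current supply.

Hiring from open pools after the first $0$ only raises this bound. So we may take $e'=e+X_a$, with $a=N$ for an upward closing move. This proves (6). A zero step removes only the case $a=0$, which is dominated by $a=1$.

Write the two terms in (6) as $\tilde U-P_je$ and $\tilde V+q_je$. Their maximum plus $\pi_{j-1}^\pm e$ is minimized at
$$e^*=\frac{\tilde U-\tilde V}{P_j+q_j},$$
with value $\alpha_j^\pm\tilde U+(1-\alpha_j^\pm)\tilde V$. This gives (7) for $j-1$.

For equality, define
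$$h_j(s)=\frac{v_j^+(s)-v_j^-(s)-\gamma(\omega_j^+-\omega_j^-)}{P_j+q_j}\qquad(j\ge1).$$
We add to the induction hypothesis that (7) has a minimizer within $6Hm_{j+1}+2$ of $h_j(s)$. This holds for $j=J$ because $|h_J|\le1$.

By (4), $U$ is within $3Hm_j$ of $v_j^+(s)$, and each $V_a$ is within $3Hm_j$ of $v_j^-(s)$. Also $\alpha_j^+-\alpha_j^-=(P_{j-1}+q_{j-1})/(P_j+q_j)$ for $j\ge2$. Hence
$$|e^*-h_j(s)|\le3Hm_j,\qquad |h_j(s')-h_j(s)|\le Hm_j,\qquad |h_{j-1}(s)-h_j(s)|\le3Hm_j,$$
the last for $j\ge2$.

Start block $j$ at $e^*$, follow an optimal plan until the first $0$, and close at the minimizer $e''$ given by induction. Since $|e'-e^*|\le m_j$, we get $|e''-e'|\le6H(m_j+m_{j+1}+1)\le K_j/H$. So every bound above is attained. The displayed estimates give the induction hypothesis for $j-1$ and the bound on $|e|$. ∎

Unless stated otherwise, we take $K_j=6H^2(m_j+m_{j+1}+1)$.

### B.2. Proof of Proposition 1

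Use only the reserve and $J=2k+2$ blocks without minor days. Set $P_j=q_j=3^j$, $K_j=K=2\cdot3^J$ and $B=JK-3$. Then $v_0^\pm=0$, so (7) gives $\Gamma^*\ge3\cdot3^{-J}$. Also $\Lambda<3^J$.

The only scenario with more than $k$ switches is $1010\cdots10$. Hold surplus $e_j=(-1)^{j+1}$ at the end of block $j$ while the history agrees with that scenario, and surplus $0$ afterwards. With realized prices $\pi_j$, the total spending is $JK+\sum_{j<J}(\pi_j-\pi_{j+1})e_j$.

If the first deviation is in block 1, the sum equals $-3$. If it is in block $j+1\ge2$, the sum equals
$$3+\sum_{1\le i<j}4\cdot3^i-2\cdot3^j=-3 .$$
Thus $\Gamma_k=0$, and $\Gamma^*-\Gamma_k\ge3\cdot9^{-J}\Lambda\ge81^{-(k+1)}\Lambda$. ∎

### B.3. Testing a Linear System

Consider $M$ constraints on variables in $[0,1]$. Constraint $r$ says that the sum of a set $A_r$ of variables is at most $1$, or that it is at least $1$. The variables are *inputs* $s$ and *free variables* $z$. Assume that each constraint contains a free variable, that $|A_r|\le D$, and that each variable occurs in between $1$ and $D$ constraints.

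Let $F(s)$ be the minimum over $z$ of the sum of the violations. Then $0\le F\le DM$, and $F$ is $D$-Lipschitz in the $\ell_1$ norm.

**Lemma 7.** *Let $\Pi\ge1$, $\kappa\in(0,1/4]$ and $\beta=\kappa/(12DM)$. In polynomial time one can construct $M+1$ final blocks, with one pool per variable, prices in $[\Pi,6\Pi]$ and total size $O(DM)$, with the following property. If they follow a block $j$ with $P_j=q_j=\Pi$, and the free pools are untouched, then*
$$|v_j^+(s)-(A^+-\ell^+\!\cdot s+\beta F(s))|\le\kappa^2,\qquad |v_j^-(s)-(A^--\ell^-\!\cdot s)|\le\kappa^2 .$$
*The constants $A^\pm$ and the vectors $\ell^\pm$ are computed by the construction, and the entries of $\ell^\pm$ lie in $[0,1/4]$.*

*Proof.* We use a *choice block*, numbered $0$ in this proof, followed by *test blocks* $r=1,\dots,M$. Until the last step, $s$ denotes the supplies of all pools, and $s(A_r)$ is their sum over $A_r$.

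**Step 1: the test blocks.** Put $P=3\Pi$, $\theta=1/(4D)$ and $S_r=1-\kappa r/M$. For $r=0,\dots,M$ set $P_r=P$ and $q_r=P(2/S_r-1)\in[P,2P]$. For $r\ge1$ we then have $\alpha_r^+=1$ and
$$\alpha_r:=\alpha_r^-=1-S_r/S_{r-1}\le2\kappa/M\le1/2 .$$

Block $r$ has one minor day, with step $1/(2q_r)$. Let $n_{ir}$ count the constraints after $r$ that contain $i$. Open each $i\in A_r$ with rate $\rho$ and wage $p$ determined by
$$\rho(P-p)=\theta(n_{ir}+1),\qquad \rho(q_r+p)=1/2 .$$
Then $\rho=(\theta(n_{ir}+1)+1/2)/(P+q_r)\le1$, which decreases with $r$. Also $0\le p\le P$, because $\theta(n_{ir}+1)\le1/4$ and $q_r\le2P$.

By induction, $v_r^+(s)$ is a constant minus $\theta\sum_in_{ir}s_i$. Indeed, with $\bar u=\sum_iu_i$, block $r$ has
$$U=\frac{P}{2q_r}+v_r^+(s)-\theta\bar u,\qquad V_0=v_r^-(s),\qquad V_1=\frac{\bar u-1}{2}+v_r^-(s-u),$$
and $v_{r-1}^+$ is attained at $\bar u=s(A_r)$.

Replacing $u$ by $\min\{u,s'\}$ shows that the Lipschitz constant of $v_{r-1}^-$ exceeds that of $v_r^-$ by at most $\alpha_r/4$. So all these constants are at most $\kappa/2$, and
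$$\frac{\bar u-1}{2}\le V_1-V_0\le\frac{(1+\kappa)\bar u-1}{2}.$$

**Step 2: evaluating the tests.** Write $v_{r-1}^-=(1-\alpha_r)v_r^-+\alpha_r\Phi_r$, where
$$\Phi_r(s)=\min_u\Big\{U+\frac{1-\alpha_r}{\alpha_r}(V_1-V_0)^+\Big\}.$$
The penalty is at least $\theta(\bar u-1)^+$. It vanishes at $\bar u=\min\{s(A_r),1\}/(1+\kappa)$. So, up to an error in $[0,\kappa\theta]$,
$$\Phi_r(s)=\frac{P}{2q_r}+v_r^+(s)-\theta\min\{s(A_r),1\}. \tag{8}$$
Unrolling the recursion gives $v_0^-=(\kappa/M)\sum_r\Phi_r$. Moreover,
$$-\min\{x,1\}=(1-x)^+-1=(x-1)^+-x .$$
Hence, up to an error $\kappa^2$, the function $v_0^-$ equals an affine function plus $\kappa\theta/M$ times the total violation. The slopes of this affine function and of $v_0^+$ lie in $[-1/4,0]$.

**Step 3: the choice block.** This block has one minor day with step zero, and it has $\alpha^+=2/3$ and $\alpha^-=1/3$. Let $-b_i$ be the slope in the free variable $z_i$ of the affine part of $\frac23v_0^++\frac13v_0^-$. Open that pool with rate $1$ and wage $\Pi-b_i$.

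In (5) with sign $+$, the terms linear in $z=\mathbf 1-u$ cancel. Minimizing over $z$ leaves an affine function of the inputs plus $\kappa\theta F/(3M)=\beta F$.

With sign $-$, hiring nobody is optimal by (4). Then $z=\mathbf 1$, so every minimum in (8) equals $1$, and the result is affine up to an error $\kappa^2$. In both cases the slopes lie in $[-1/4,0]$. ∎

### B.4. Proof of Theorem 3(a)

Consider variables $a_1,\dots,a_k\in\{0,\dots,N\}$ and a list of forbidden pairs $\{(j,a),(j',a')\}$ with $j\ne j'$. An assignment is *allowed* if it contains no forbidden pair. By adding a dummy variable, assume that every allowed assignment has $a_1=0$. We decide whether an allowed assignment exists.

**Step 1: the linear system.** The *code* of an assignment has $s_{j\tau}=0$ for $1\le\tau\le a_j$ and $s_{j\tau}=1$ for $a_j<\tau\le N$. For each forbidden pair $f$, introduce free variables $z_f,\bar z_f$ with $z_f+\bar z_f\le1$. For each $(j,a)\in f$, impose
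$$z_f+s_{ja}\le1\ \ (\text{if }a\ge1),\qquad \bar z_f+s_{j,a+1}\ge1\ \ (\text{if }a<N).$$
Finally, impose $\sum_fz_f\ge1$. Both $D$ and $M$ are polynomial in $kN$.

If the assignment contains a forbidden pair $f$, then $F=0$ at its code. To see this, set $z_f=1$ and $\bar z_f=0$, and do the opposite for all other pairs.

If the assignment is allowed, the constraints of each $f$ are violated by at least $z_f$ in total. Then $F\ge\sum_fz_f+(1-\sum_fz_f)^+\ge1$.

**Step 2: the instance.** Use blocks $j=1,\dots,k+1$ with $P_j=q_j=3^{j-1}$, where block $k+1$ has no minor days. Append the blocks of Lemma 7 with
$$\Pi=3^k,\qquad H=6\Pi,\qquad \kappa=\frac{9^{-k}}{200H^2DM}.$$
Block $j\le k$ has $N$ minor days. Its $\tau$-th minor day opens pool $(j,\tau)$ with rate $1$ and wage $0$. The steps are chosen below.

Let $s$ list the supplies of the first $j$ groups of pools, the later groups being untouched. We claim that for $1\le j\le k$, up to an error $\kappa^2$,
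$$v_j^\pm(s)=A_j^\pm-\ell_j^\pm\cdot s+G_j^\pm(s).$$
Here $\ell_j^\pm$ has entries in $[0,1/4]$, and $G_j^\pm$ is nonnegative and $1$-Lipschitz. At the code of $(a_1,\dots,a_j)$, both functions $G_j^\pm$ vanish if there is no allowed completion. Otherwise both lie in $[9^{j-k}\beta/3,\,1]$.

For $j=k$ this holds with $G_k^\pm=\alpha_{k+1}^\pm\beta F$.

For the inductive step, let $\ell_\tau^\pm$ be the entries of $\ell_j^\pm$ on group $j$. Give the $\tau$-th minor day of block $j$ the step $1+\ell_\tau^-/P_j$. Put $\sigma=\mathbf 1-u$, and let $s$ now cover the earlier groups. Up to affine functions of $s$ that do not depend on $\sigma$ or $a$,
$$U=\sum_\tau(P_j-\ell_\tau^+)\sigma_\tau+G_j^+(s,\sigma),$$
$$V_a=-\sum_{\tau\le a}(P_j+\ell_\tau^-)\sigma_\tau+G_j^-(s,\sigma_1,\dots,\sigma_a,1,\dots,1). \tag{9}$$
For $j\ge2$, define $G_{j-1}^\pm$ by applying (3) to these two expressions. The weights $\alpha_j^\pm$ are $1/3$ and $2/3$, and the new slopes are averages of the old ones.

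The functions $G_{j-1}^\pm$ are $1$-Lipschitz. They are nonnegative because $U,V_0\ge0$. The choice $\sigma=0$ evaluates $G_j^\pm$ only at codes, which gives both upper bounds in the claim.

Suppose instead that $G_j^-\ge g$ at the extension of $s$ by the value $a$, and let $x=\|\sigma\|_1$. Then
$$U\ge\tfrac34P_jx,\qquad \max\{V_0,V_a\}\ge\big(g-\tfrac94P_jx\big)^+ .$$
Both weights in (3) are at least $1/3$, so $G_{j-1}^\pm(s)\ge g/9$. This proves the claim.

**Step 3: reading off the answer.** In block 1, let $A'$ and $A''$ be the constants omitted from $U$ and $V_a$ in (9). Let $g$ be the value of $G_1^-$ at the code of $a_1=0$. Up to an error $\kappa^2$, every plan has $U\ge A'$ and $\max_aV_a\ge A''+g$. The plan $\sigma=0$ attains both, because no allowed assignment has $a_1\ne0$.

If there is no allowed assignment, then $g=0$. Otherwise $g\ge9^{-k}\beta>16H^2\kappa^2$.

Set $B=K_{>0}+(A'+A'')/2$. By Lemma 6, the least budget for imbalance $\gamma$ is within $\kappa^2$ of $B+(g-\gamma(\omega_1^++\omega_1^-))/2$. Therefore
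$$\Big|\Gamma^*-\frac{g}{\omega_1^++\omega_1^-}\Big|\le\kappa^2 .$$
If $\varepsilon\Lambda\le\kappa^2$, an estimate of $\Gamma^*$ within $\varepsilon\Lambda$ separates the two cases.

Now take a deterministic algorithm with guarantee $\gamma\le\Gamma^*+\kappa^2$. Let $e$ be its surplus after day 1, and put $E=e-(A'-A'')/2$. By (6),
$$-\gamma\omega_1^+-\kappa^2\le E\le\gamma\omega_1^--g+\kappa^2 .$$
If $g=0$, then $E\ge-3H\kappa^2$. Otherwise $E\le3H\kappa^2-g/(2H)<-5H\kappa^2$. So the first decision also separates the cases.

**Step 4: parameters.** The construction takes time polynomial in $k$ and $N$, and $\Lambda/\kappa^2\le2^{O(k)}N^{O(1)}$.

Given a graph on $r^2$ vertices, split them into $r$ groups of size $r$. Use one variable per group, ranging over its $3^r$ colorings. Forbid the pairs of colorings that contain a monochromatic edge. Then $\varepsilon=2^{-O(r)}$ suffices, and the excluded running time would decide 3-coloring in time $2^{o(r^2)}$.

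Using one variable per vertex instead gives a polynomial-time reduction for $\varepsilon=0$. ∎

### B.5. Proof of Theorem 3(b)

Use one input per vertex. For each edge $ii'$, introduce a free variable $z$ and impose $s_i+z=1$ and $s_{i'}+z=1$, each as two inequalities. Then
$$F(s)=\sum_{ii'\in\mathcal E}|s_i-s_{i'}|,\qquad M=4|\mathcal E|,\qquad D=O(1).$$
Apply Lemma 7 with $\Pi=1$ and a small constant $\kappa$. Thus $H=6$ and $\beta|\mathcal E|=\kappa/(48D)$.

Precede these blocks by block 1, with $P_1=q_1=1$ and one minor day per vertex. Day $i$ has step $\delta_i=1-\ell_i^+$ and opens pool $i$ with rate $1$ and wage $0$. During block 1 only, pool $i$ has the reduced fee $1-\ell_i^+-\ell_i^-$. Fees are shared afterwards, so Lemma 6 applies to the rest of the instance.

Reserve hires and releases in block 1 can wait until its closing day. Let $e$ be the initial surplus, $\xi_i$ the bits and $u_i$ the hires. The surplus before the closing move is $e'=e+\sum_i(u_i-\delta_i\xi_i)$.

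As in the proof of Lemma 6, the total spending needed for zero imbalance is at least
$$K_{>0}-e'+v_1^+(\mathbf 1-u)\qquad\text{or}\qquad K_{>0}+e'-(\ell^++\ell^-)\cdot u+v_1^-(\mathbf 1-u),$$
after an upward or a downward closing move, respectively.

For $e=O(|V|)$, both bounds are attained once $K_1$ is a large enough multiple of $|V|$. The closing day then involves only hires after an upward move. After a downward move it involves only releases, and these can include all workers with reduced fees.

By Lemma 7, up to an error $\kappa^2$, the two bounds equal
$$A-E+\beta F(\mathbf 1-u)\qquad\text{and}\qquad A+E,\qquad\text{where }E=e-\bar e+\sum_i\delta_i(u_i-\xi_i).$$
Here $A$ and $\bar e=O(|V|)$ are computable constants. Set $B=A+\beta c_0/2+\kappa^2$.

**Small cuts.** Suppose every cut has size at most $c_0$. Choose $e=\bar e+\beta c_0/2$ and $u=\xi$. This stays within the budget in every scenario, so $\Gamma^*=0$.

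**A large cut.** Suppose some cut has size at least $c_0+g|\mathcal E|$, and assume that $\Gamma^*\le\kappa^2/6$. Correcting the imbalance on the last day gives a zero-imbalance policy with budget $B+\kappa^2$. In every scenario, this policy satisfies
$$E\le\beta c_0/2+3\kappa^2,\qquad -E+\beta F(\mathbf 1-u)\le\beta c_0/2+3\kappa^2. \tag{10}$$
In particular, $|E|\le\kappa$.

The same bound holds for every partial sum of $E$. Indeed, continuing with zeros cannot decrease the sum, and continuing with ones cannot increase it. Hence $|u_i-\xi_i|\le2\kappa/\delta_i\le3\kappa$ for all $i$.

Let $\xi$ describe the large cut. Then $F(\mathbf 1-u)\ge c_0+(g-6\kappa)|\mathcal E|$. Adding the two inequalities in (10) gives
$$\frac{g-6\kappa}{48D}\le6\kappa,$$
which is false for small $\kappa$. Thus $\Gamma^*>\kappa^2/6$.

Since $\Lambda=O(|V|)$, some $\varepsilon=\Theta(1/|V|)$ separates the two cases. ∎

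### B.6. Proof of Theorem 3(c)

Translate each list so that it reads $b_{j0}>\dots>b_{jN}=0$, and put $c_{j\tau}=b_{j,\tau-1}-b_{j\tau}$. With the codes of Section B.4, the question is whether some code satisfies $c\cdot s=b$ for the translated target $b$. Let $S=\sum_{j,\tau}c_{j\tau}$. We may assume $1\le b\le S$. Put $H=3k$ and $\theta=1/(4H(S+1))$.

Use $k$ rounds. Round $j$ has blocks numbered $0,\dots,N$, all with fee $j$. The reserve wage increases strictly from block to block, within $(1,2)$. Block $0$ has no minor day. Block $\tau\ge1$ has one minor day with step zero, which opens pool $(j,\tau)$ with rate $1$ and wage $0$.

A last block has wage and fee $H$. Its one minor day has step $\theta b$ and opens all pools, with rates $\theta c_{j\tau}$ and wage $0$.

In the last block, the hires $X$ range over $[0,\theta\,c\cdot s]$, and (3) minimizes
$$\alpha H(\theta b-X)+(1-\alpha)H(X-\theta b)^+ .$$
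Here $\alpha^+\in(1/2,1)$ and $\alpha^-=1/3$. So each of $v_{J-1}^\pm(s)$ is an affine function of $b$ plus a positive multiple of $(b-c\cdot s)^+$. Its absolute value is at most $1/4$ for $0\le b\le S+1$.

By (4) and (5), pool $(j,\tau)$ is fully used in its own block if the preceding sign is $+$, and it is unused otherwise. View the $\alpha$'s as the transition probabilities of the signs. Block $0$ of a round produces each sign with positive probability. Within a round, the sign $-$ is absorbing, while $+$ persists with probability strictly between $0$ and $1$. The final supply is therefore a random code, and every code has positive probability.

Consequently $v_0^\pm=A+\phi(b)$, where $A$ is computable and independent of $b$, and $\phi(b)$ is the expectation of $v_{J-1}^\pm(s)$. The second difference
$$\phi(b+1)-2\phi(b)+\phi(b-1)$$
is positive exactly when some code has $c\cdot s=b$.

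With $B=K_{>0}+A-1/2$, Lemma 6 gives $\Gamma^*=(1/2+\phi(b))/\omega_0^+$. Three exact values of $\Gamma^*$ therefore decide the instance. The fee takes $k+1$ values, and $T=O(kN)$. ∎
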